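\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\eps}{\varepsilon}

\title{Pure dynamic programming in polynomial space\\ on graphs of bounded treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On graphs with an elimination forest of depth $d$, problems such as Dominating Set and Hamiltonian Cycle can be solved in $2^{O(d)}n^{O(1)}$ time and polynomial space. The known algorithms rely on algebraic cancellation and become pseudo-polynomial in the presence of weights. We determine for both problems whether cancellation is needed.

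For Dominating Set it is not. We give a deterministic $2^{O(d)}n^{1+\eps}$ time, polynomial space algorithm for arbitrary weights that only adds and takes minima. It extends to perfect matchings and to all locally checkable vertex partitioning problems. It also solves Dominating Set on graphs of low shrubdepth deterministically and in polylogarithmic space, which answers a question of Bergougnoux et al.\ [ESA 2023]. For the Traveling Salesperson Problem the same method takes $2^{O(d\log d)}n^{1+\eps}$ time, and we show that no tropical circuit improves the order of this exponent.
\end{abstract}

\section{Introduction}

A recurring theme in the design of exact algorithms is that time and space are hard to save simultaneously. Dynamic programming avoids repeated work by storing exponentially large tables. Branching stores almost nothing, but may solve the same subproblem many times.

The main tool for getting the benefits of both is algebra. After a suitable transform, such as inclusion--exclusion, the convolutions in a dynamic program become pointwise products and the table entries can be computed independently~\cite{LN10}. This has a price. The transformed program counts solutions together with spurious objects that cancel only at the very end, so it cannot take minima along the way. Weights are instead encoded as exponents of a formal variable, and the running time becomes polynomial in the largest weight rather than in its length. It is therefore natural to ask when the same bounds can be reached without cancellation.

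\paragraph{Tropical Formulas.}
A tropical circuit computes a function of the input weights using the operations $\min$ and $+$. Such circuits are the standard model of \emph{pure} dynamic programming~\cite{Jukna23}. A tropical \emph{formula} is a circuit that never reuses an intermediate result, and so it corresponds to a recursion without memoization. If the recursion is easy to generate, it can be evaluated in polynomial space and in time close to the size of the formula, however large the weights are.

\paragraph{Problems parameterized by treedepth.}
Treedepth is the width measure most closely tied to polynomial space~\cite{PW18}. Suppose an $n$-vertex graph is given with an elimination forest of depth $d$. Independent Set is then solved by branching on the vertices from the top down. Dominating Set is harder, because at every node with several children one must also decide which child takes care of which undominated ancestor.

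F\"urer and Yu~\cite{FY17} used algebra to avoid such decisions when counting perfect matchings. Pilipczuk and Wrochna~\cite{PW18} solved Dominating Set in this way in $3^dn^{O(1)}$ time and polynomial space. Randomized algebraic algorithms followed for connectivity problems~\cite{HK20}, including Hamiltonian Cycle~\cite{NPSW23}, and there is now a meta-theorem covering many of these results~\cite{BCS26}. Without algebra, Chen, Reidl, Rossmanith and S\'anchez Villaamil~\cite{CRRS18} solved Dominating Set by pure branching in $d^{O(d^2)}n$ time. To our knowledge, no $2^{O(d)}n^{O(1)}$ time, polynomial space algorithm was known that avoids cancellation, or that handles weights given in binary.

For dense graphs the dependence on algebra has further costs. Bergougnoux et al.~\cite{Shrub23} studied graphs of low \emph{shrubdepth}, given by a tree-model of depth $d$ with $k$ colors. Their $2^{O(dk)}n^{O(1)}$ time algorithm for Dominating Set counts modulo two and uses the isolation lemma. As a result it is randomized and needs superlinear space, even without weights. They left it open whether either drawback can be removed.

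\paragraph{Our results.}
Throughout, $\eps\in(0,1]$ is an arbitrary constant, on which the $O$-notation may depend. Adding or comparing two weights counts as one step.

\subparagraph{Local Problems.}
Our main result is that cancellation can be avoided for the following problems. Full definitions are given in Sections~\ref{sec:prel} and~\ref{sec:local}.

\begin{theorem}\label{thm:td}
Given an $n$-vertex graph with an elimination forest of depth $d$, Minimum Weight Dominating Set with arbitrary weights can be solved deterministically in $2^{O(d)}n^{1+\eps}$ time and polynomial space, by evaluating a tropical formula of size $2^{O(d)}n^{1+\eps}$. The same holds for Minimum Weight Perfect Matching and for the weighted version of every fixed locally checkable vertex partitioning problem.
\end{theorem}

The method also applies to tree-models, where it removes both the randomization and the superlinear space.

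\begin{theorem}\label{thm:shrub}
Given an $n$-vertex graph with a tree-model of depth $d$ with $k$ colors, Minimum Weight Dominating Set can be solved deterministically in $2^{O(dk)}n^{O(1)}$ time using $(dk+\log n)^{O(1)}$ memory cells. For unit weights this is $(dk+\log n)^{O(1)}$ bits.
\end{theorem}

Both theorems follow from one statement about forests in which every node picks a label and sends a few \emph{requests} to its descendants. The classical way to distribute $p$ requests in polynomial space is to guess a split into halves, as in the algorithm of Gurevich and Shelah~\cite{GS87}. In a forest, such a split can cut through $d$ nodes, each with new requests, so it need not make progress. We only split where a small multiple of $p$ nodes is cut, and we split into three parts. The two outer parts receive few requests. The middle part may receive all of them, but it is smaller by a factor exponential in $p$, in a measure that combines size and depth.

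\subparagraph{Traveling Salesperson Problem.}
For tours we obtain a slightly superexponential bound, and we show that it is the right one for pure dynamic programming. Both results hold for directed and for undirected graphs.

\begin{theorem}\label{thm:tspup}
Given an $n$-vertex graph with an elimination forest of depth $d$, the Traveling Salesperson Problem (TSP) with arbitrary weights can be solved deterministically in $2^{O(d\log d)}n^{1+\eps}$ time and polynomial space, by evaluating a tropical formula of that size.
\end{theorem}

\begin{theorem}\label{thm:tsplow}
For every sufficiently large $d$, some graph with $O(d^3)$ vertices and treedepth at most $d$ requires tropical circuits of size $2^{\Omega(d\log d)}$ for TSP.
\end{theorem}

The proof of Theorem~\ref{thm:tsplow} uses the technique of Kluk and Nederlof~\cite{KN25}, who turn a circuit for a long layered graph into rectangles of the matchings compatibility matrix. It also uses Zhang's optimal lower bound on covers of this matrix~\cite{Zhang26}, which improves that of Raz and Spieker~\cite{RS95}. The TSP graphs of pathwidth $O(k)$ in~\cite{KN25} have treedepth of order $k\log k$, so they give no superexponential bound in the treedepth. We use logarithmically many narrow layered graphs, linked to each other in all possible ways.

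\paragraph{Organization.}
Section~\ref{sec:prel} contains the definitions. Section~\ref{sec:req} gives the algorithm for request systems. We derive Theorems~\ref{thm:td} and~\ref{thm:shrub} in Section~\ref{sec:local}, and Theorems~\ref{thm:tspup} and~\ref{thm:tsplow} in Section~\ref{sec:tsp}. Section~\ref{sec:con} lists some remaining questions.

\section{Preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. In a rooted forest, every node is its own ancestor and descendant, and $\anc(v)$ is the set of ancestors of $v$. The \emph{depth} of the forest is $\max_v|\anc(v)|$. A memory cell holds $O(\log n)$ bits or a sum of $O(n)$ input weights. The input is read-only and does not count towards the memory.

\paragraph{Treedepth and shrubdepth.}
An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which every edge (or arc) of $G$ joins a node to one of its ancestors. The \emph{treedepth} of $G$ is the least depth of such a forest.

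A \emph{tree-model} of $G$ with $k$ colors consists of a rooted tree with leaf set $V(G)$, a coloring $\lambda\colon V(G)\to[k]$, and a symmetric relation $M_a\subseteq[k]^2$ for each internal node $a$. Distinct vertices $u,v$ with lowest common ancestor $a$ are adjacent exactly when $(\lambda(u),\lambda(v))\in M_a$.

\subsection{Tropical circuits}

A \emph{tropical circuit} is a directed acyclic graph with a designated output. Its sources are labeled by variables or by the constants $0$ and $\infty$. Every other gate has two inputs and is labeled $\min$ or $+$. Its size is the number of gates, and it is a \emph{formula} if every gate has out-degree at most one. Our formulas are correct for all real weights. Our lower bound only assumes correctness for nonnegative weights.

\subsection{Request systems}

\begin{definition}
A \emph{request system} consists of a rooted forest $T$, a set $\Sigma$ of $q$ labels, a set $R(\alpha)\subseteq[r]$ for each $\alpha\in\Sigma$, and a cost function $c_v$ for each node $v$.

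Under a labeling $\sigma\colon V(T)\to\Sigma$, node $u$ \emph{issues} the requests $(u,j)$ with $j\in R(\sigma(u))$. A \emph{solution} is a labeling $\sigma$ together with a map $\tau$ that sends every issued request to a node, which is said to \emph{serve} it. The cost of the solution is
\[
\sum_{v\in V(T)}c_v\bigl(\sigma|_{\anc(v)},\ \tau^{-1}(v)\bigr).
\]
Each $c_v$ takes values in $\mathbb R\cup\{\infty\}$, and equals $\infty$ whenever $v$ serves a request of a node outside $\anc(v)$. The \emph{value} of the system is the minimum cost of a solution.
\end{definition}

Run a depth-first search on an $n$-node forest, and let $s_v<e_v$ be the times in $[2n]$ at which $v$ is entered and left. Put $\spn(v)=\{s_v,\dots,e_v\}$. Two spans are nested or disjoint, and $s_v\in\spn(u)$ if and only if $u\in\anc(v)$. The \emph{table of spans} lists, for each position of $[2n]$, the node entered or left there and its span. It can be built in linear time. Alternatively, any entry can be recomputed on demand in polynomial time and logarithmic space.

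\section{Solving request systems}\label{sec:req}

All our upper bounds come from the following lemma.

\begin{lemma}\label{lem:main}
Fix $r\ge1$ and $\eps\in(0,1]$. The value of a request system with $n$ nodes, depth $d$ and $q$ labels is computed by a tropical formula of size $(2q)^{O(d)}n^{1+\eps}$ whose variables are the values of the cost functions. Given access to these values and to the table of spans, the formula can be evaluated in $(2q)^{O(d)}n^{1+\eps}$ time using $(d+q+\log n)^{O(1)}$ memory cells.
\end{lemma}

We first define subproblems and show how they split. We then choose where to split, and finally bound the resulting recursion with a potential function.

\subsection{Subproblems}

Let $I\subseteq[2n]$ be an interval. A node $v$ is \emph{located} in $I$ if $s_v\in I$. It is \emph{inside} $I$ if $\spn(v)\subseteq I$. It \emph{borders} $I$ if its span meets $I$ but is not contained in $I$.

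A \emph{subproblem} $(I,\sigma,P)$ consists of an interval, a labeling $\sigma$ of the nodes bordering it, and a set $P$ of requests of nodes that are not inside it. A solution of the subproblem labels the nodes inside $I$. It sends the requests that these nodes issue, and the requests in $P$, to nodes located in $I$. Its cost is the sum of $c_v$ over the nodes $v$ located in $I$. This is well defined, because every ancestor of such a node is inside $I$ or borders $I$.

Let $\OPT(I,\sigma,P)$ be the minimum cost, or $\infty$ if there is no solution. Labels of further nodes in $\sigma$ are ignored. The value of the system is $\OPT([2n],\emptyset,\emptyset)$.

A subproblem is \emph{trivial} if $|I|\le1$. In that case no node is inside $I$. If $I=\{s_v\}$, the optimum is $c_v(\sigma,P)$. Otherwise it is $0$ for $P=\emptyset$ and $\infty$ for $P\neq\emptyset$.

Now split $I$ into consecutive, possibly empty, intervals $I_1,I_2,I_3$. Let $Z$ be the set of nodes that are inside $I$ but inside none of the three parts. We say that these nodes are \emph{cut}. A \emph{term} of the split is a sum
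\[
\sum_{i=1}^3\OPT(I_i,\sigma\cup\zeta,P_i),
\]
where $\zeta$ is a labeling of $Z$, and $(P_1,P_2,P_3)$ partitions the union of $P$ and the requests issued under $\zeta$. There are at most $q^{|Z|}3^{|P|+r|Z|}$ terms.

\begin{claim}\label{clm:split}
Every term is at least $\OPT(I,\sigma,P)$. Conversely, every solution of finite cost yields a term that is at most this cost, in which $P_i$ consists of requests that the solution serves at nodes located in $I_i$.
\end{claim}

\begin{proof}
A node that borders $I_i$ either borders $I$ or belongs to $Z$, so the terms are well defined. Solutions of the three subproblems combine with $\zeta$ into a solution of $(I,\sigma,P)$, and their costs add up. This proves the first statement.

In a solution of finite cost, a request of a node inside $I_i$ is served by a descendant, which is located in $I_i$. Let $\zeta$ be the labeling that the solution gives to $Z$. Partition the requests in $P$ and those issued by $Z$ according to the part in which they are served. The solution then restricts to solutions of the three subproblems.
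\end{proof}

In particular, $\OPT(I,\sigma,P)$ is the minimum of all terms. A split into two parts is the case $I_3=P_3=\emptyset$.

\subsection{Blocks}

Let $B\ge2$ be an integer, to be fixed below. For $i\in I$, let $h_I(i)$ be the number of nodes inside $I$ whose span contains $i$. Define
\[
W(I)=\sum_{i\in I}B^{h_I(i)}.
\]
Thus $|I|\le W(I)$ and $W([2n])\le2nB^d$. For fixed $I$ and a subinterval $J$, put $w(J)=\sum_{i\in J}B^{h_I(i)}$. Then $w$ is additive, $w(I)=W(I)$, and $W(J)\le w(J)$.

For $t\ge0$, consider the nodes inside $I$ that have exactly $t$ proper ancestors inside $I$. Their spans are disjoint. These spans, together with the remaining positions of $I$ taken as singletons, are the \emph{$t$-atoms} of $I$.

\begin{claim}\label{clm:atoms}
At most $t$ nodes inside $I$ have a span that crosses a given boundary between two $t$-atoms. If a $t$-atom $A$ is a span and $A^\circ$ is obtained by removing its two endpoints, then
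\[
W(A)=B^{-t}w(A)\qquad\text{and}\qquad W(A^\circ)\le B^{-t-1}w(A).
\]
\end{claim}

\begin{proof}
The nodes inside $I$ whose spans cross the boundary form a chain, and this chain contains all their ancestors inside $I$. If it had more than $t$ nodes, the span of the $(t+1)$-st from the top would be an atom crossing the boundary.

For the second statement, note that $h_I(i)=h_A(i)+t$ for $i\in A$, and $h_I(i)=h_{A^\circ}(i)+t+1$ for $i\in A^\circ$.
\end{proof}

For a threshold $0<\theta\le W(I)$, we group the $t$-atoms from left to right into \emph{$(t,\theta)$-blocks}. A block starts with the first unused atom, and takes further atoms as long as its $w$-value stays at most $\theta$. So each block $J$ is a single atom or has $w(J)\le\theta$. Two consecutive blocks together have $w$-value more than $\theta$. Hence there are at most $2W(I)/\theta+1\le3W(I)/\theta$ blocks.

\subsection{The recursion}

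Put $\kappa=\lceil24r/\eps\rceil$ and
\[
B=(2q)^\beta,\qquad C=B^{\eps/(4r)},\qquad M=q^2\,3^{2\kappa+2r}(\log B+4)^\kappa .
\]
We choose the integer $\beta$ so large that $B^{\eps/2}\ge24M$ for all $q\ge1$. This is possible with $\beta$ depending only on $r$ and $\eps$, because for large $\beta$ the number $B^{\eps/4}$ exceeds both $24q^23^{2\kappa+2r}$ and $(\log B+4)^\kappa$. We will use
\begin{equation}\label{eq:const}
C^r=B^{\eps/4},\qquad C^\kappa\ge B^6,\qquad M\le B^{\eps/2}/24.
\end{equation}
A nontrivial subproblem $(I,\sigma,P)$ with $p=|P|$ is solved in one of two ways.

\paragraph{Many requests ($p\ge\kappa$).}
Let $t=\lfloor p/\kappa\rfloor$ and form the $(t,W(I)/B^t)$-blocks. For each block $J$, split $I$ into the part $I_1$ before $J$, the part $I_2=J$, and the part $I_3$ after $J$. Recursively evaluate those terms of this split that satisfy
\[
|P_1\cap P|\le p/2\qquad\text{and}\qquad|P_3\cap P|\le p/2.
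\]
Return the least value found over all blocks.

To see that this is correct, suppose the optimum is finite and take an optimal solution. Let $J$ be the first block such that at least $p/2$ requests of $P$ are served in $J$ or before it. The term that Claim~\ref{clm:split} gives for this solution and this block is among those evaluated. By the same claim, no term is smaller than the optimum.

\paragraph{Few requests ($p<\kappa$).}
Form the $(0,W(I)/B)$-blocks. Split their list into two halves, and keep halving until single blocks remain, taking the minimum over all terms at each split. By Claim~\ref{clm:atoms}, these splits cut no node.

If a block is a single atom $A=\spn(v)$, split it once more into $\{s_v\}$, $A^\circ$ and $\{e_v\}$, which cuts only $v$, and solve the parts recursively. Solve every other block recursively as it is. Correctness follows from Claim~\ref{clm:split}.

\subsection{Size of the recursion}

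The \emph{potential} of a nontrivial subproblem is
\[
\Phi=15B^2\cdot C^{|P|}\cdot W(I)^{1+\eps}.
\]
Below, subproblems are counted with multiplicity.

\begin{claim}\label{clm:pot}
Consider one step of the recursion on a subproblem of potential $\Phi$. The potentials of its nontrivial recursive calls sum to at most $\Phi/2$. The number of all other subproblems in this step, including the given one, is at most $\Phi/2$.
\end{claim}

\begin{proof}
Write $W=W(I)$. First let $p\ge\kappa$, so that $t\ge1$ and $\kappa t\le p<2\kappa t$. There are at most $3B^t$ blocks. By Claim~\ref{clm:atoms}, each split cuts at most $2t$ nodes. It therefore has at most $q^{2t}3^{p+2rt}\le M^t$ terms.

In an evaluated term, each outer part has at most $p/2+2rt$ requests. By~\eqref{eq:const},
\[
C^{p/2+2rt}\le C^p\cdot C^{-\kappa t/2}\cdot C^{2rt}\le C^pB^{-3t+\eps t/2}\le C^pB^{-2t}.
\]
Also $W(I_1)^{1+\eps}+W(I_3)^{1+\eps}\le W^{1+\eps}$. So the nontrivial outer parts of all terms have total potential at most
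\[
3B^tM^tB^{-2t}\,\Phi=3(M/B)^t\,\Phi\le\Phi/8.
\]

A middle part $J$ has at most $p+2rt$ requests. If $|J|\ge2$, then either $w(J)\le W/B^t$, or $J$ is a $t$-atom that is a span. In both cases $W(J)\le W/B^t$, using Claim~\ref{clm:atoms} in the second. Since $\sum_JW(J)\le W$, these blocks satisfy $\sum_JW(J)^{1+\eps}\le B^{-\eps t}W^{1+\eps}$. So the nontrivial middle parts have total potential at most
\[
M^tC^{2rt}B^{-\eps t}\,\Phi=(M/B^{\eps/2})^t\,\Phi\le\Phi/24.
\]
The number of other subproblems is at most $1+9(BM)^t\le10B^{2t}$, whereas $\Phi\ge15B^2C^{\kappa t}\ge15B^{2+6t}$. This settles the first case.

Now let $p<\kappa$. There are at most $3B$ blocks. The halving tree thus has at most $6B$ intervals, and they lie at most $\log B+3$ levels below $I$. The subproblems on an interval $j$ levels below $I$ correspond to chains $P=P^0\supseteq P^1\supseteq\dots\supseteq P^j$. There are $(j+1)^p\le(\log B+4)^\kappa$ such chains.

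Splitting the spans adds at most $9B$ intervals, and each of these splits has at most $q3^{p+r}$ terms. Hence each interval occurs in at most $M$ subproblems, and the step has at most $15BM\le\Phi/2$ subproblems in total.

The intervals $J$ of the nontrivial recursive calls are pairwise disjoint. Each has $W(J)\le W/B$, by the choice of threshold or by Claim~\ref{clm:atoms}. Each call has at most $p+r$ requests. Their total potential is therefore at most $MC^rB^{-\eps}\Phi\le\Phi/24$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The initial potential is
\[
\Phi_0\le15B^2(2nB^d)^{1+\eps}=(2q)^{O(d)}n^{1+\eps}.
\]
Potentials are at least $1$. By Claim~\ref{clm:pot}, the recursion thus has depth at most $1+\log\Phi_0$, and the potentials of all nontrivial calls sum to at most $2\Phi_0$. By the same claim and induction, the recursion involves at most $\Phi_0$ subproblems. Its shape does not depend on the costs, so it unfolds into a tropical formula of size $O(\Phi_0)$.

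Consider a call of potential $\Phi$. It computes $W(I)$ and generates its blocks in two scans of $I$, where $|I|\le\Phi$, using integers of $O(\log\Phi_0)$ bits. It enumerates $O(\Phi)$ terms, including those that it discards. The total time is hence $\Phi_0\cdot(d+q+\log n)^{O(1)}$. Running the algorithm with $\eps/2$ in place of $\eps$ absorbs the second factor.

Every call has $|P|\le\log_C\Phi_0=O(d+\log n)$. With many requests, it stores only the state of its scan, the current term and $O(1)$ partial values. With few requests, it also stores at most $3B=(2q)^{O(1)}$ block boundaries and one branch of the halving tree. Together with the bound on the recursion depth, this gives $(d+q+\log n)^{O(1)}$ cells.
\end{proof}

\section{Dominating Set and other local problems}\label{sec:local}

\subsection{Treedepth}

A \emph{locally checkable vertex partitioning problem}~\cite{TP97} is given by an integer $b$ and finite or cofinite sets $D_{ij}$ of nonnegative integers, for $i,j\in[b]$. A coloring $\chi\colon V(G)\to[b]$ is feasible if, for every vertex $v$ and color $j$, the number of neighbors of $v$ of color $j$ lies in $D_{\chi(v),j}$. The weighted version minimizes $\sum_vx_{v,\chi(v)}$ over feasible colorings.

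Dominating Set is the case $b=2$ in which color $1$ marks the chosen vertices, $x_{v,2}=0$, and the only restriction is $0\notin D_{21}$.

\begin{proof}[Proof of Theorem~\ref{thm:td}]
We build a request system on the elimination forest. Choose $m\ge1$ such that each $D_{ij}$ contains all or none of the integers from $m$ on. The label of $v$ consists of a color $\chi(v)$ and numbers $t_1(v),\dots,t_b(v)\in\{0,\dots,m\}$. For each $j$, the vertex $v$ issues $t_j(v)$ requests of \emph{type} $j$. Its cost is $x_{v,\chi(v)}$ if the following conditions hold, and $\infty$ otherwise.
\begin{enumerate}
\item Every request served by $v$ has type $\chi(v)$ and comes from an ancestor adjacent to $v$. No two of them come from the same ancestor.
\item If $u$ is an ancestor adjacent to $v$ and $t_{\chi(v)}(u)<m$, then $v$ serves a request of $u$.
\item For each $j$, the sum of $t_j(v)$ and the number of ancestors of color $j$ adjacent to $v$ lies in $D_{\chi(v),j}$.
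\end{enumerate}

Let $\delta_j(u)$ be the number of descendants of color $j$ adjacent to $u$. In a solution of finite cost, the first condition gives $\delta_j(u)\ge t_j(u)$. The second gives equality when $t_j(u)<m$. Hence $t_j(u)=\min(\delta_j(u),m)$, and the third condition says that $\chi$ is feasible.

Conversely, given a feasible $\chi$, put $t_j(u)=\min(\delta_j(u),m)$ and send the requests of type $j$ of $u$ to distinct adjacent descendants of color $j$. All three conditions then hold.

For perfect matchings we use two labels, \emph{down} and \emph{up}. A down vertex issues one request. It costs $0$ if it serves nothing. An up vertex $v$ issues no request. It costs $x_{uv}$ if it serves exactly one request and that request comes from an adjacent ancestor $u$. All other costs are $\infty$. Solutions of finite cost correspond to perfect matchings of the same weight.

In both systems $q$ and $r$ are constants. After listing the adjacent ancestors of each vertex in $O(dn)$ time, every cost can be evaluated in $d^{O(1)}$ time. Lemma~\ref{lem:main} completes the proof.
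\end{proof}

\subsection{Shrubdepth}

In a tree-model, the relation $M_a$ only applies to vertices below different children of $a$. We enforce this with markers on the children.

\begin{proof}[Proof of Theorem~\ref{thm:shrub}]
Replace every node $a$ of the tree-model, including the leaves, by a downward path $a^1,\dots,a^k$. Attach the paths of the children of $a$ below $a^k$. The new tree has depth at most $dk$ and at most $dkn$ nodes.

The label of $a^j$ consists of a \emph{marker} $\mu_j(a)\in\{0,1,2\}$, the set $R_j(a)\subseteq\{1,2\}$ of requests that it issues, and one bit. So $q=24$ and $r=2$. Let $D$ be the set of vertices $v$ of the graph for which the bit of $v^k$ is set. For a proper ancestor $a$ of $v$ in the tree-model, let $a[v]$ be the child of $a$ on the way to $v$.

For a vertex $v$, the node $v^k$ checks two conditions.
\begin{enumerate}
\item If it serves a request $(a^j,i)$, then $a$ is a proper ancestor of $v$, and we have $v\in D$, $\lambda(v)=j$ and $\mu_j(a[v])=i$.
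\item If $v\notin D$, then there are a proper ancestor $a$ of $v$, a color $j$ and some $i\in R_j(a)$ with $(\lambda(v),j)\in M_a$ and $\mu_j(a[v])\ne i$.
\end{enumerate}
If both hold, its cost is $x_v$ for $v\in D$ and $0$ for $v\notin D$. Otherwise its cost is $\infty$. Every other node costs $0$ if it serves nothing, and $\infty$ otherwise.

Consider a solution of finite cost and a vertex $v\notin D$. Take $a,j,i$ from the second condition. The request $(a^j,i)$ is served by some $u^k$ with $u\in D$, $\lambda(u)=j$ and $\mu_j(a[u])=i$. The markers show that $a[u]\ne a[v]$. So $a$ is the lowest common ancestor of $u$ and $v$, and they are adjacent. Thus $D$ is dominating.

Conversely, let $D$ be dominating. For each internal node $a$ and color $j$, consider the children of $a$ whose subtree contains a vertex of $D$ of color $j$. Choose two of them, or all if there are fewer, and give them distinct markers $\mu_j$ from $\{1,2\}$. For each marker $i$ used, issue $(a^j,i)$ and serve it at such a vertex in the subtree of the marked child. All other markers are $0$, and no other requests are issued. The first condition holds by construction.

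If $v\notin D$ has a neighbor $u\in D$, let $a$ be their lowest common ancestor and $j=\lambda(u)$. The child $a[u]$ was eligible, so some chosen child differs from $a[v]$. Its marker verifies the second condition.

The value of the system is therefore the minimum weight of a dominating set. We apply Lemma~\ref{lem:main}, recomputing entries of the table of spans on demand. This multiplies the running time by a polynomial and adds logarithmic space.
\end{proof}

\section{Traveling salesperson problem}\label{sec:tsp}

A \emph{tour} is a Hamiltonian cycle, viewed as a set of arcs. We assume that graphs have no loops and at least three vertices.

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:tspup}]
It suffices to treat directed graphs, since an edge can be replaced by two opposite arcs. Fix a vertex $z$.

The label of $v$ contains a rank in $[|\anc(v)|]$, which says where $v$ is inserted into a linear order of its proper ancestors. The labels on $\anc(v)$ thus determine a linear order on $\anc(v)$. These orders agree on common ancestors, and we denote all of them by $\prec$.

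The label also says whether $v$ issues an \emph{out-request} and whether it issues an \emph{in-request}. If $v$ serves the out-request of $u$, it selects the arc $(u,v)$. If it serves the in-request of $u$, it selects $(v,u)$. The cost of $v$ is the total weight of the arcs that it selects, provided that the ranks on $\anc(v)$ are in range and the following conditions hold. Otherwise the cost is $\infty$.
\begin{enumerate}
\item All requests served by $v$ come from proper ancestors, and the selected arcs exist in $G$.
\item Either $v$ issues an out-request and serves no in-request, or it issues no out-request and serves exactly one in-request. The same holds with in and out exchanged.
\item Every arc $(u,u')$ selected by $v$ with $u'\neq z$ satisfies $u\prec u'$.
\end{enumerate}
Here $q\le4d$ and $r=2$, and each finite cost is a sum of at most two variables.

A tour gives a solution of the same cost: order the vertices along the tour starting at $z$, and let the upper endpoint of each arc issue the corresponding request.

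Conversely, in a solution of finite cost, every vertex has exactly one selected outgoing arc and one selected incoming arc. So the selected arcs form a cycle cover. If one of its cycles avoids $z$, there is a cyclic sequence $v_1\prec v_2\prec\dots\prec v_j\prec v_1$ of $j\ge2$ distinct vertices in which consecutive ones are in an ancestor relation. Take a shortest such sequence, and let $v$ be a deepest vertex in it. Its two neighbors $u,u'$ in the sequence both lie in $\anc(v)$. From $u\prec v\prec u'$ we get $u\ne u'$ and $u\prec u'$, so $v$ can be removed, a contradiction. Hence the cover is a tour, and Lemma~\ref{lem:main} applies.
\end{proof}

\subsection{Lower bound}

We need two tools. The first concerns the matchings compatibility matrix. Its rows and columns are indexed by permutations of $[a]$, and its entry $(\alpha,\beta)$ is $1$ if $\beta\alpha$ is a single cycle. Let $C_a$ be the least number of all-ones submatrices that cover its ones. Zhang~\cite{Zhang26} proved that $C_a=2^{\Omega(a\log a)}$. Kluk and Nederlof~\cite[Section~4]{KN25} proved that an all-ones submatrix has at most $a!(a-1)!\cdot2a\ln a/C_a$ entries. Together these give the following.

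\begin{lemma}[\cite{KN25,Zhang26}]\label{lem:compat}
There is a constant $c>0$ such that the following holds for all large $a$. If $\mathcal A,\mathcal B$ are sets of permutations of $[a]$ and $\beta\alpha$ is a single cycle for all $\alpha\in\mathcal A$ and $\beta\in\mathcal B$, then $|\mathcal A||\mathcal B|\le(a!)^2a^{-ca}$.
\end{lemma}

The second tool is the standard decomposition of a circuit into rectangles~\cite{JS82,Jukna23}, whose proof we recall. A \emph{rectangle} is a pair $(\mathcal X,\mathcal Y)$ of nonempty families of arc sets such that any $X\in\mathcal X$ and $Y\in\mathcal Y$ are disjoint and $X\cup Y$ is a tour. It \emph{covers} these tours.

\begin{lemma}\label{lem:rect}
Let $G$ be a Hamiltonian digraph and $E_0$ a set of arcs that contains exactly $N\ge3$ arcs of each tour. If a tropical circuit of size $\tau$ solves TSP on $G$ for nonnegative weights, then the tours are covered by at most $\tau$ rectangles in which $N/3\le|X\cap E_0|\le2N/3$ for all $X\in\mathcal X$.
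\end{lemma}

\begin{proof}
First eliminate the constant $\infty$ by simplification. Each gate $g$ \emph{produces} a set $S_g$ of nonnegative integer vectors. A variable produces its unit vector, $0$ produces the zero vector, $\min$ takes unions, and $+$ takes all pairwise sums. The gate computes $\min_{y\in S_g}\langle y,x\rangle$.

If the minimum coordinate sums at the two inputs of a $\min$ gate differ, replace the gate by the input with the smaller one. The output now produces just those of its former vectors that had minimum coordinate sum. Adding the same large number to all weights shows that the new circuit solves TSP for all real weights. So its output set and the set of tours have the same convex hull. The only integer points of a $0/1$ polytope are its vertices, hence the two sets are equal.

For each gate $g$, let $\mathcal X_g$ be the set of vectors in $S_g$ whose sum over $E_0$ is between $N/3$ and $2N/3$. Let $\mathcal Y_g$ be the set of nonnegative integer vectors $y$ for which $y+S_g$ consists of tours. If both are nonempty, they form a rectangle.

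Given a tour, follow its derivation down from the output, always entering the summand with the larger sum over $E_0$. Stop at the first gate $g$ where this sum is at most $2N/3$. The current vector lies in $\mathcal X_g$, and the summands left behind add up to an element of $\mathcal Y_g$.
\end{proof}

Let $m$ be a positive multiple of $4$, and put
\[
\mu=2^m,\qquad s=m\mu,\qquad K=m^2\mu,\qquad \ell=12K^2.
\]
The digraph $G_m$ consists of $m$ \emph{gadgets}. Each has layers $0,\dots,\ell$ of $s$ vertices, and all arcs from layer $j-1$ to layer $j$ for $j\in[\ell]$. These arcs form the $j$-th \emph{stage} of the gadget. In addition, there are $K$ arcs called \emph{links}. They form a perfect matching from the union of the last layers to the union of the layers numbered $0$, with exactly $\mu$ links from gadget $i$ to gadget $i'$ for every $(i,i')\in[m]^2$.

The graph has $O(K^3)$ vertices. Deleting the $K$ vertices in the layers numbered $0$ separates the gadgets. Deleting middle layers recursively then shows that the treedepth is at most $K+s\lceil\log(\ell+1)\rceil\le K+5ms=6K$.

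\begin{lemma}\label{lem:low}
Tropical circuits that solve TSP on $G_m$ have size $2^{\Omega(K\log K)}$.
\end{lemma}

\begin{proof}
Choose a perfect matching in every stage, uniformly and independently. Together with the links, these form a random cycle cover $H$.

In each gadget, $H$ induces a uniformly random bijection from the $s$ incoming links to the $s$ outgoing links. It is a tour exactly when these bijections trace an Euler circuit in the multigraph of gadgets and links. By the BEST theorem~\cite{BEST}, a connected digraph with $m$ vertices and all in- and out-degrees equal to $s$ has at least $((s-1)!)^m$ Euler circuits. Hence
\[
\Pr[H\text{ is a tour}]\ge s^{-m}=2^{-O(m^2)}.
\]

Apply Lemma~\ref{lem:rect} with $E_0$ the set of all stage arcs, so that $N=m\ell s$. It suffices to show that each resulting rectangle $(\mathcal X,\mathcal Y)$ covers $H$ with probability $2^{-\Omega(K\log K)}$.

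All $X\in\mathcal X$ complete a fixed $Y\in\mathcal Y$ to a tour. So they have the same set $U$ of tails and the same set $U'$ of heads. If $H=X\cup Y$ is covered, then $X$ consists exactly of the arcs of $H$ with tail in $U$. Call a stage \emph{full} if its tail layer is contained in $U$, \emph{empty} if that layer is disjoint from $U$, and \emph{mixed} otherwise.

If $H$ is covered, its matching in a mixed stage maps the vertices of $U$ in the tail layer onto the vertices of $U'$ in the head layer. This has probability at most $1/2$, independently for all mixed stages. If there are at least $K^2$ of them, we are done.

Assume there are fewer. Then every gadget has a full or an empty stage. By the bounds on $|X\cap E_0|$, there are at least $m\ell/3-K^2\ge m\ell/4$ full stages, and the same bound holds for empty stages. So at least $m/4$ gadgets have a full stage and at least $m/4$ have an empty stage. By distributing the gadgets that have both, we can partition $[m]$ into sets $F$ and $F'$ of size at least $m/4$ each, such that every gadget in $F$ has a full stage and every gadget in $F'$ has an empty stage.

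Select one such stage in each gadget, and condition on the matchings in all other stages. Let $\omega$ and $\omega'$ be the tuples of selected matchings in $F$ and in $F'$. The arcs of $H$ with tail in $U$ depend only on $\omega$, and the remaining arcs depend only on $\omega'$. So the pairs $(\omega,\omega')$ for which $H$ is covered form a product set $\Omega\times\Omega'$, which we may assume to be nonempty.

There are $a=\mu|F||F'|\ge3K/16$ links from $F'$ to $F$, and equally many from $F$ to $F'$. Following $H$ through the gadgets of $F$ gives a bijection $\alpha(\omega)$ from the former links to the latter. Following $H$ through $F'$ gives a bijection $\beta(\omega')$ in the opposite direction. If $H$ is a tour, their composition is a single cycle. By Lemma~\ref{lem:compat},
\begin{equation}\label{eq:images}
|\alpha(\Omega)|\cdot|\beta(\Omega')|\le(a!)^2a^{-ca}.
\end{equation}

It remains to show that no value of $\alpha$ or $\beta$ is too likely. For $i\in F$, take the $a_i=\mu|F'|$ links from gadget $i$ to $F'$. Trace them back through the fixed stages to $a_i$ vertices in the head layer of the selected stage. Composing the selected matching with a permutation of these vertices preserves the distribution of $\omega$. It composes $\alpha(\omega)$ with the corresponding permutation of these links, because a path that reaches one of these vertices leaves $F$ by its next link. Hence every value of $\alpha$ is one of $\prod_{i\in F}a_i!$ equally likely values, and has probability at most
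\[
\frac1{\prod_{i\in F}a_i!}\le\frac{m^a}{a!}.
\]
The same holds for $\beta$. By~\eqref{eq:images} and independence, $H$ is covered with probability at most $(m^2/a^c)^a$. As $m\le\log K$ and $a\ge3K/16$, this is $2^{-\Omega(K\log K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsplow}]
Take the largest $m$ with $18K\le d$. Increasing $m$ by $4$ multiplies $K$ by at most $64$, so $K=\Theta(d)$. Lemma~\ref{lem:low} gives the directed case.

For the undirected case, replace each vertex $v$ of $G_m$ by a path $v^-v^0v^+$, and each arc $(u,v)$ by the edge $u^+v^-$. The treedepth is at most $18K$, and the Hamiltonian cycles correspond to the tours of $G_m$. Setting the weights of the path edges to $0$ turns a circuit for the new graph into one for $G_m$.
\end{proof}

\section{Conclusion}\label{sec:con}

The base of the exponential in Theorem~\ref{thm:td} is a large constant, far above the base $3$ known for unweighted Dominating Set~\cite{PW18}. We do not know the best base for tropical formulas, or whether $3^dn^{O(1)}$ time and polynomial space can be reached for arbitrary weights by other means.

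Theorem~\ref{thm:tsplow} only concerns tropical circuits. It does not rule out an algorithm of a different kind that solves TSP with weights given in binary using $2^{O(d)}$ times polynomially many bit operations and polynomial space.

\end{document}
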